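\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,fullpage}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The average rational $2$-torsion of plane curves in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Fix a finite field of characteristic two. We prove that the average number of rational $2$-torsion points on the Jacobian of a smooth plane curve tends to $2$ as the degree grows through even values, and to $3$ as it grows through odd values. The first limit is the Cohen-Lenstra prediction. The second measures the effect of the $2$-torsion point found by Cais, Ellenberg and Zureick-Brown, and shows that asymptotically at least half of the curves have no other non-trivial one. We also prove that almost all smooth affine plane curves with smooth closure have odd class number. The results hold for every such field, including $\FF_2$.
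\end{abstract}

\maketitle

\section{Introduction}

Let $k=\FF_q$ be a finite field of characteristic $2$. Cais, Ellenberg and Zureick-Brown \cite{CEZB} proposed a random model for the $2$-divisible group of the Jacobian of a curve over $k$, in which the rational $2$-torsion follows the Cohen-Lenstra law. It is then non-trivial with probability about $0.71121$, and its average size is $2$. They also found a family that does not fit the model: for almost all smooth plane curves of large odd degree, the difference of two natural theta characteristics is a rational point of order $2$ \cite[Thm.~4.2]{CEZB}. Castryck, Streng and Testa \cite{CST} traced this point back to a parity condition on the Newton polygon and found it in many other families. Two questions remain, already for plane curves:
\begin{itemize}
\item in odd degree, how much rational $2$-torsion is there besides this point?
\item in even degree, where the construction does not apply, is the prediction correct?
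\end{itemize}
We answer both at the level of the average size. For a form $f\in k[x,y,z]$ let $C_f\subset\PP^2_k$ be its zero locus, and call $f$ \emph{smooth} if $C_f$ is a smooth curve.

\begin{theorem}\label{main}
Let $k$ be a finite field of characteristic $2$. As $d\to\infty$ through integers of a given parity, the average of $\#\Jac(C_f)(k)[2]$ over all smooth forms $f$ of degree $d$ tends to
\[
\begin{cases} 2 & \text{if $d$ is even},\\ 3 & \text{if $d$ is odd}.\end{cases}
\]
\end{theorem}

\noindent Adding a factor $\ZZ/2$ to a Cohen-Lenstra group would give the average $4$. The value $3$ is instead the average number of fixed vectors of a random element of the stabilizer in $\mathrm{GL}_g(\FF_2)$ of a non-zero vector.

\begin{corollary}\label{half}
As $d\to\infty$ through odd values, a proportion of at least $\frac12-o(1)$ of the smooth plane curves of degree $d$ over $k$ have exactly one rational point of order $2$ on their Jacobian.
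\end{corollary}

For the affine part of $C_f$, the Cohen-Lenstra heuristics add a random relation for each further closed point at infinity. The number of these points typically grows with $d$, so the $2$-part of the class group should be trivial almost always. Here we can confirm the prediction in full.

\begin{theorem}\label{affine}
Let $k$ be a finite field of characteristic $2$. Among the smooth forms $f$ of degree $d$, the proportion for which $k[x,y]/(f(x,y,1))$ has odd class number tends to $1$ as $d\to\infty$.
\end{theorem}

For torsion prime to the characteristic, Cohen-Lenstra moments of hyperelliptic curves over large finite fields were studied by Ellenberg, Venkatesh and Westerland \cite{EVW} and determined by Landesman and Levy \cite{LL}. Their method compares Hurwitz spaces with their complex counterparts, and does not apply to torsion of order equal to the characteristic. For that torsion, monodromy theorems such as those of \cite{AP} describe the limit $q\to\infty$ in fixed genus. With $q$ fixed, Garton, Thunder and Weir \cite{GTW} studied the $a$-numbers of hyperelliptic curves in characteristic $3$. As in our case, the Cartier operator then depends linearly on the equation of the curve.

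\begin{remark}
In odd degree, the average number of \emph{non-trivial} $2$-torsion points is twice the predicted one. Bhargava, Hanke and Shankar \cite{BHS} found the same doubling in the class groups of monogenized cubic number fields; see Siad \cite{Siad} for higher odd degrees.
\end{remark}

The proof counts pairs $(f,\alpha)$, where $\alpha$ is a Frobenius-fixed class in $H^1(C_f,\mathcal O)$. The space $H^1(C_f,\mathcal O)$ does not depend on $f$, so we can fix $\alpha$ first. It defines a Gorenstein ideal of codimension $3$, and the forms $f$ that fix $\alpha$ can be read off from this ideal (Section~\ref{sec:fixed}). In Section~\ref{sec:count} we use Pfaffian resolutions to show that ideals with an atypical Hilbert function are negligible. For a typical ideal only about $3d$ of the $\binom{d+2}{2}$ coefficients of $f$ remain free, and in Section~\ref{sec:proof} we show that this is enough to sieve for smoothness. Section~\ref{sec:hw} gives a consequence for Hasse-Witt matrices, and a counterexample to one part of the conjecture in \cite{CST}. Theorem~\ref{affine} is proved in Section~\ref{sec:affine}.

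We do not obtain the higher moments of $\#\Jac(C_f)(k)[2]$. In particular, the probability $0.71121$ remains conjectural for projective curves of even degree. Nor do we treat other Newton polygons, since the structure theory that we use is special to three variables.

\section{Fixed vectors and Gorenstein ideals}\label{sec:fixed}

Throughout, $q$ is fixed and $d$ is large. Let $S=k[x,y,z]$ and $N(m)=\dim S_m$, so that $N(m)=0$ for $m<0$. Put
\[ D=d-3,\qquad g=N(D),\qquad s=\lfloor D/2\rfloor,\qquad t=D-s-1. \]
Thus $t=s$ if $d$ is even, and $t=s-1$ if $d$ is odd.

Every form $G$ can be written uniquely as $\sum_\mu \mu\, G_\mu^2$, where $\mu$ runs over the four square-free monomials with $\deg\mu\equiv\deg G \bmod 2$. For $G$ of odd degree put $\cC(G)=G_{xyz}$. Then $\cC(b^2G)=b\,\cC(G)$. Writing $\mu'=xyz/\mu$, we have $G_\mu=\cC(\mu'G)$ for every form $G$. For $f\in S_d$ we define an additive operator $F_f$ on the dual space $S_D^*$ by
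\[ (F_f\alpha)(h)=\alpha\bigl(\cC(fh)\bigr)^2\qquad(h\in S_D). \]
For smooth $f$ let $a(f)$ be the $a$-number of $C_f$, that is, the corank of its Hasse-Witt matrix.

\begin{lemma}\label{translate}
If $f\in S_d$ is smooth, then
\[ \#\Jac(C_f)(k)[2]=\#\{\alpha : F_f\alpha=\alpha\},\qquad q^{a(f)}=\#\{\alpha: F_f\alpha=0\}. \]
\end{lemma}

\begin{proof}
The regular differentials on $C_f$ are the $h(x,y,1)\,dx/f_y$ with $h\in S_D$. By \cite[Thm.~1.1]{SV} the Cartier operator acts on them as $h\mapsto\cC(fh)$. Its kernel has dimension $a(f)$. Its fixed vectors correspond to the $2$-torsion points, compatibly with the Galois action \cite[Prop.~10]{Ser}. Finally, $F_f$ is the adjoint of the Cartier operator for the perfect $\FF_2$-bilinear pairing $\mathrm{Tr}_{k/\FF_2}\,\alpha(h)$.
\end{proof}

For $\varepsilon\in\{0,1\}$ we are thus led to the sets
\[ X_\varepsilon(\alpha)=\{f\in S_d : F_f\alpha=\varepsilon\alpha\}. \]
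Attach to $\alpha$ the homogeneous ideal $I\subset S$ with $I_m=\{b\in S_m:\alpha(bS_{D-m})=0\}$, and let $H(m)=\dim (S/I)_m$. Then $\alpha$ pairs $(S/I)_m$ perfectly with $(S/I)_{D-m}$, so that $H(m)=H(D-m)$.

Write $f=\sum_\mu\mu A_\mu^2$ and $h=\sum_\mu\mu' b_\mu^2$. Here $b_\mu$ has degree $e_\mu=(D-\deg\mu')/2$, and $A_\mu$ has degree $D-e_\mu$. Explicitly:
\begin{itemize}
\item if $d$ is even, then $\mu=yz,xz,xy,1$ and $e_\mu=s,s,s,s-1$;
\item if $d$ is odd, then $\mu=x,y,z,xyz$ and $e_\mu=s-1,s-1,s-1,s$.
\end{itemize}
Note that $\sum_\mu N(e_\mu)=g$. We put $w=w(\alpha)=\sum_\mu H(e_\mu)$.

\begin{lemma}\label{cosets}
The set $X_\varepsilon(\alpha)$ is obtained by letting each $A_\mu$ run independently through a coset of $I_{D-e_\mu}$, which is the trivial coset if $\varepsilon=0$. In particular $\#X_\varepsilon(\alpha)=q^{N(d)-w}$.
\end{lemma}

\begin{proof}
We have $\cC(fh)=\sum_\mu A_\mu b_\mu$. So $f\in X_\varepsilon(\alpha)$ if and only if, for each $\mu$,
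\[ \alpha(A_\mu b)=\varepsilon\sqrt{\alpha(\mu' b^2)}\qquad\text{for all } b\in S_{e_\mu}. \]
The right-hand side is $k$-linear in $b$, and it vanishes on $I_{e_\mu}$ because $I$ is an ideal. By duality there is exactly one solution $A_\mu$ modulo $I_{D-e_\mu}$.
\end{proof}

The \emph{mass} of a subset of $S_D^*$ is the sum of $q^{-w}$ over its elements. Its \emph{density} is its cardinality divided by $q^g$. We call $\alpha$ \emph{regular} if $I_t=0$, and we put $c=c(\alpha)=\dim I_s$. If $\alpha$ is regular, then $w=g-c$.

\begin{lemma}\label{regular}
\begin{enumerate}
\item[(i)] The average of $q^{2c}$ over $S_D^*$ is $O(1)$.
\item[(ii)] A set of regular elements of density $o(1)$ has mass $o(1)$.
\item[(iii)] The mass of the set of all regular elements tends to $1$ for even $d$, and to $2$ for odd $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(b_1,b_2)\ne(0,0)$ be a pair in $S_s^2$ whose greatest common divisor has degree $\delta$. Then $b_1S_s+b_2S_s$ has dimension $2N(s)-N(\delta)$. So the $\alpha$'s for which $b_1,b_2\in I$ have density at most $q^{N(\delta)-2N(s)}$. There are at most $q^{N(\delta)+2N(s-\delta)}$ such pairs. Since $N(\delta)+N(s-\delta)-N(s)=1-\delta(s-\delta)$, the average of $q^{2c}$ is at most $1+\sum_{\delta=0}^s q^{2-2\delta(s-\delta)}=O(1)$. This proves (i).

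By the Cauchy-Schwarz inequality, the sum of $q^{c-g}$ over any set of density $o(1)$ is then $o(1)$, which gives (ii). This applies to the set of irregular elements, whose density is at most $q^{N(t)-N(s+1)}=o(1)$. Hence the mass in (iii) differs by $o(1)$ from
\[ \sum_\alpha q^{c-g}=1+(q^{N(s)}-1)\,q^{-N(D-s)}. \]
Here $D-s=s+1$ if $d$ is even, and $D-s=s$ if $d$ is odd.
\end{proof}

\section{Discarding the irregular ideals}\label{sec:count}

Let $\alpha\neq0$. Then $S/I$ is an Artinian Gorenstein ring with socle in degree $D$. Let $\nu\geq1$ be the least degree with $I_\nu\ne0$, and put $u_m=H(m)-H(m-1)$. We use three classical facts, which hold over any field.
\begin{itemize}
\item (Macaulay; see \cite[Thm.~2.2]{Sta}.) If $J\subset S$ is a homogeneous ideal and $\dim(S/J)_m\le m$, then $\dim(S/J)_{m+1}\le\dim(S/J)_m$.
\item (Stanley \cite[Thm.~4.2]{Sta}.) The sequence $u_0,\dots,u_s$ is the Hilbert function of a graded quotient of $k[x,y]$. So its terms are non-negative, they satisfy $u_m=m+1$ for $m<\nu$, and they do not increase from $m=\nu-1$ on.
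\item (Buchsbaum and Eisenbud \cite[Thm.~2.1]{BE}, in the graded form used in \cite{Sta,Die}.) The ideal $I$ has a minimal free resolution
\begin{equation}\label{res}
0\longrightarrow S(-d)\stackrel{\pi}{\longrightarrow}L^*(-d)\stackrel{\varphi}{\longrightarrow}L\stackrel{\pi^T}{\longrightarrow}I\longrightarrow0,\qquad L=\bigoplus_{i=1}^nS(-a_i).
\end{equation}
Here $n$ is odd, $\varphi$ is an alternating matrix, and $\pi$ is the column of its submaximal Pfaffians. The entry $\varphi_{ij}$ has degree $d-a_i-a_j$, and vanishes unless this number is positive.
\end{itemize}
We call the multiset $\{a_1,\dots,a_n\}$ the \emph{type} of $\alpha$. It determines $H$, and hence $w$. Each $\pi_i$ has degree at least $(n-1)/2$, and no column of $\varphi$ vanishes. Therefore
\begin{equation}\label{range}
n\le2\nu+1,\qquad \nu\le a_i<d-\nu.
\end{equation}

Over an algebraically closed field, the dimensions of families of such ideals were computed by Diesel, Kleppe, and Conca and Valla \cite{Die,Kle,CV}. Formula \eqref{beta} below is of the same kind. We need a point count that is uniform in the type and is valid for $q=2$, so we give a direct proof.

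\begin{lemma}\label{count}
Fix a type, with $\ell$ distinct entries, and let $\kappa=\#\{i<j: a_i+a_j=d\}$. The number of $\alpha$'s of this type is at most $4^\ell q^{1+\beta-\kappa}$, where
\begin{equation}\label{beta}
2\beta=w+2T+u_t^2-(u_t-u_s)^2,\qquad T=\sum_{m\le s}u_m(u_{m-1}-u_{m-2}).
\end{equation}
\end{lemma}

\begin{proof}
The group $\Aut(L)$ acts by $\varphi\mapsto\theta\varphi\theta^T$ on the alternating matrices of the above shape. The orbit of $\varphi$ determines $I$, because $\operatorname{coker}\varphi\cong I$ and $\operatorname{Hom}(I,S)=S$. In turn $I$ determines $\alpha$ up to a scalar.

We bound the stabilizer of $\varphi$. An element $\theta$ of it induces a scalar $\lambda$ on $I$, so $\theta=\lambda+\varphi\chi$ for some $\chi\colon L\to L^*(-d)$. The entry $\chi_{ij}$ has degree $a_i+a_j-d$. Expanding $\theta\varphi\theta^T=\varphi$ gives
\[ (\lambda^2+1)\varphi=\varphi\eta\varphi,\qquad \eta=\lambda\chi+\lambda\chi^T+\chi\varphi\chi^T. \]
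An entry of $\varphi$ of least degree shows that $\lambda=1$, so $\varphi\eta\varphi=0$. There are no non-zero maps of degree $0$ from $L^*(-d)$ or $L$ to $S(-d)$. The exactness of \eqref{res} therefore gives $\eta\varphi=0$ and then, after transposing, $\eta=0$. The equation $\chi+\chi^T=\chi\varphi\chi^T$ expresses $\chi_{ij}+\chi_{ji}$ in terms of entries of $\chi$ of smaller degree. So $\chi$ is determined by its entries with $i\le j$.

Since $\#\mathrm{GL}_m(k)\geq q^{m^2}/4$, we have $\#\Aut(L)\ge4^{-\ell}q^{\sum_{i,j}N(a_i-a_j)}$. Dividing the number of matrices by the resulting lower bound on the size of an orbit gives the stated bound, with
\[ \beta=\sum_{i<j}N(d-a_i-a_j)-\sum_{i,j}N(a_i-a_j)+\sum_{i\le j}N(a_i+a_j-d). \]

It remains to rewrite $\beta$. Let $p_m=u_m-2u_{m-1}+u_{m-2}$, so that $H(l)=\sum_mp_mN(l-m)$. By \eqref{res} we have $p_0=1$, $p_d=-1$, and $p_m=\#\{i:a_i=d-m\}-\#\{i:a_i=m\}$ for $0<m<d$. Hence
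\[ 2\beta=-\sum_{0<l,m<d}p_lp_mN(l-m)+\sum_{0<m<d}p_mN(d-2m). \]
The first term equals $\sum_{0<l<d}p_l(N(l)-H(l))$. From $p_{d-l}=-p_l$ and $H(d)=0$ we get $\sum_{0<l<d}p_lN(l)=N(d)-1$. So the first term is $N(d)-\sum_{l\in\ZZ}p_lH(l)$. In the second term we substitute $N(d-2m)=\sum_\mu N(D-e_\mu-m)$, and find
\[ \sum_\mu\bigl(H(D-e_\mu)-N(D-e_\mu)\bigr)=w-N(d). \]
Summation by parts now yields
\[ 2\beta=w-\sum_{l\in\ZZ}p_lH(l)=w+\sum_{m\in\ZZ}(u_mu_{m-1}-u_mu_{m-2}). \]
Finally we use the symmetry $u_{D+1-m}=-u_m$. It shows that the last sum equals $2T+u_s^2$ if $D=2s+1$, and $2T-u_s^2+2u_su_{s-1}$ if $D=2s$. This is \eqref{beta}.
\end{proof}

For irregular $\alpha\neq 0$ we define $\gamma=H(t)-u_t(u_t+1)/2$.

\begin{lemma}\label{gain}
If $\alpha$ is regular, then $1+\beta\le w\le g$. If $\alpha\ne0$ is irregular, then $1+\beta\le w-\gamma$.
\end{lemma}

\begin{proof}
We have $w=4H(t)-u_t$ for even $d$, and $w=4H(t)+u_s$ for odd $d$. If $\alpha$ is regular, then $u_t=t+1$, $2H(t)=u_t(u_t+1)$ and $T=H(s)-1$. So by \eqref{beta} the number $2(w-1-\beta)$ is $0$ for even $d$, and is $(s-u_s)(s-u_s+1)\geq0$ for odd $d$.

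If $\alpha$ is irregular, then $\nu\le t$. The factor $u_{m-1}-u_{m-2}$ equals $1$ for $1\le m\le\nu$, and is non-positive for $\nu<m\le s$. Thus $T\le H(\nu)-1\le H(t)-1$, and
\[ 2(w-1-\beta)\ge w-2H(t)-u_t^2\ge2H(t)-u_t-u_t^2=2\gamma.\qedhere \]
\end{proof}

The elements of very small rank need not have small mass, but they are incompatible with smoothness.

\begin{lemma}\label{small}
If $\alpha\ne0$ and $H(t)\le d/10$, then $X_\varepsilon(\alpha)$ contains no smooth form.
\end{lemma}

\begin{proof}
Put $r=H(t)\geq1$. Stanley's theorem gives $u_m=0$ for $r\le m\le s$, so $H(m)=r$ for $r\le m\le D-r$. Let $J\subset I$ be the ideal generated by $I_r$. By Macaulay's bound, $\dim(S/J)_m\le r$ for all $m\ge r$. So $J_m=I_m$ for $r\le m\le D-r$, and $J$ defines a finite subscheme of $\PP^2$. This subscheme is not empty. Otherwise, over $\overline k$, the ideal $J$ would contain a regular sequence of three forms of degree $r$, and then $H(3r)=0$.

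Let $f\in X_\varepsilon(\alpha)$ and $h\in I_r$, and write $fh=\sum_\mu\mu G_\mu^2$. For every form $b$ of degree $D-\deg G_\mu$ we have
\[ \alpha(bG_\mu)^2=\alpha\bigl(\cC(f\mu'hb^2)\bigr)^2=\varepsilon\,\alpha(\mu'hb^2)=0. \]
So $G_\mu\in I$. Its degree lies between $r$ and $D-r$, so in fact $G_\mu\in J$. Hence $fJ\subset J^{[2]}$, the ideal generated by the squares of the elements of $J$.

Now pass to the completed local ring $\overline k[[X,Y]]$ at a zero of $J$, with maximal ideal $\mathfrak m$. There $J$ generates an $\mathfrak m$-primary ideal $\mathfrak a$ with $f\mathfrak a\subset\mathfrak a^{[2]}$. If $\mathfrak a\subset\mathfrak m^2$, an element of $\mathfrak a$ of least order shows that $f\in\mathfrak m^2$. If not, then $\mathfrak a=(X,Y^m)$ in suitable coordinates, and $f\in(X^2,XY^m,Y^{2m})\subset\mathfrak m^2$. In both cases $f$ is not smooth.
\end{proof}

\begin{corollary}\label{irregular}
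The number of pairs $(f,\alpha)$ with $\alpha\ne0$ irregular and $f\in X_\varepsilon(\alpha)$ smooth is $o(q^{N(d)})$.
\end{corollary}

\begin{proof}
Let $\alpha\neq0$ be irregular, and put $u=u_t$ and $v=t+1-u$. Then $u\le\nu\le t$, so $v\ge1$. For $m\le t$ we have $u_m\ge\min(m+1,u)$, and these minima add up to $u(u+1)/2+uv$. Keeping the excess in the terms with $u\le m<\nu$, we find
\begin{equation}\label{gamma}
\gamma\ge uv+\tfrac12(\nu-u)(\nu-u+1)\ge1.
\end{equation}
If $\gamma<d/10$ then $u=0$, for otherwise $uv\ge t$. In that case $H(t)=\gamma$, and Lemma~\ref{small} applies. So it suffices to show that the elements with $\gamma\ge d/10$ have mass $o(1)$.

Put $m=\min(2\nu+1,d-2\nu)$. Since $d-2\nu\le2v+3$, inequality \eqref{gamma} gives
\[ m\le2\min(u,v)+2\sqrt{2\gamma}+3\le8\sqrt\gamma. \]
By \eqref{range}, for given $\nu$ there are at most $d^m$ types, and each has $\ell\le m$. By Lemmas~\ref{count} and~\ref{gain}, the elements with a given value of $\gamma$ therefore have mass at most $d\,(4d)^{8\sqrt\gamma}q^{-\gamma}$. For $\gamma\ge d/10$ and large $d$ this is at most $2^{-\gamma/2}$, and the claim follows.
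\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now show that for most regular $\alpha$, a random element of $X_\varepsilon(\alpha)$ is as likely to be smooth as a random element of $S_d$. We follow Poonen's closed point sieve \cite{Poo}. The new difficulty is that the $A_\mu$ move in spaces of dimension only $O(d)$, which must still take many values at \emph{every} closed point of large degree.

To evaluate a form at a closed point $P\in\PP^2_k$, we dehomogenize with respect to a coordinate that does not vanish at $P$. There are at most $2q^{2e}$ closed points of degree $e$. Fix an integer $n_0$, on which the $o(1)$-terms below may depend. We call a regular $\alpha$ \emph{good} if
\begin{itemize}
\item[(a)] for $m\in\{s+1,s+2\}$ the map $I_m\to\bigoplus_{P\in Z}k(P)$ is surjective, both when $Z$ is the set of all closed points of degree less than $n_0$, and when $Z$ is any single closed point of degree at most $d/10$;
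\item[(b)] at most $d^{1/3}$ of the $a_i$ are equal to $s+2$.
\end{itemize}
Note that by \eqref{range}, a regular $\alpha$ has $s\le t+1\le a_i\le s+2$ for all $i$. In particular the entries of $\varphi$ have degree at most $3$.

\begin{lemma}\label{good}
The regular elements that are not good have mass $o(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{regular} it suffices to bound their density. For $Z$ and $m$ as in (a), the map from all of $S_m$ is surjective, because $m\ge\deg Z$. If its restriction to $I_m$ is not, then some non-zero functional on the target pulls back to $\alpha(b\,\cdot\,)$, for some non-zero $b\in S_{D-m}$. Given the functional and $b$, this imposes $N(m)$ independent conditions on $\alpha$. The density in question is thus at most
\[ q^{\deg Z+N(D-m)-N(m)}\le q^{\deg Z-d/2}. \]
The sum of this over all $Z$ is $O(q^{3d/10-d/2})=o(1)$.

For (b), let $n_m$ be the number of $a_i$ equal to $m$. If $d$ is even then $\kappa\ge\binom{n_{s+2}}2$. If $d$ is odd then $\kappa\ge n_{s+1}n_{s+2}$, where
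\[ n_{s+1}\ge\dim I_{s+1}-3c=2s+3-3c. \]
By Lemma~\ref{regular}(i), this is positive outside a set of density $o(1)$. So apart from that set, the failure of (b) implies $\kappa\ge d^{1/3}$. There are $O(d^3)$ regular types, each with $\ell\le3$. Lemmas~\ref{count} and~\ref{gain} now bound the remaining density by $O(d^3q^{-d^{1/3}})$.
\end{proof}

\begin{lemma}\label{values}
Let $\alpha$ be good, and let $P$ be a closed point of degree greater than $d/10$. Then the images of $I_{s+1}$ and $I_{s+2}$ in $k(P)$ have dimension at least $\sqrt d/20$ over $k$.
\end{lemma}

\begin{proof}
We may assume that $P$ lies in the chart $z=1$. Let $\rho$ be the dimension of the $k$-span of $\pi_1(P),\dots,\pi_n(P)$. By (b), both images have dimension at least $\rho-d^{1/3}$. So it is enough to prove that $\rho\ge\sqrt d/10$.

There is an $n\times\rho$ matrix $M$ over $k$, of rank $\rho$, whose column space over $k(P)$ contains $\pi(P)$. Since $I$ has no zeros on $\PP^2$, the resolution \eqref{res} shows that at every geometric point $Q$ the kernel of $\varphi(Q)$ is spanned by $\pi(Q)\neq0$. Let $W$ be the set of geometric points of the chart at which $\varphi M$ has rank less than $\rho$. It is defined by polynomials of degree at most $3\rho$, and it contains all points above $P$. If $W$ is finite, then B\'ezout's theorem gives $d/10<\deg P\le9\rho^2$, as required.

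Otherwise $W$ contains an irreducible curve $\Gamma$, on which $\varphi M$ has rank exactly $\rho-1$. By Cramer's rule, the map $\pi\colon\Gamma\to\PP^{n-1}$ is then given by polynomials of degree at most $3\rho$. So on the non-singular complete model of $\Gamma$, the pullback of $\mathcal O(1)$ has degree at most $3\rho\deg\Gamma$. The same map is given by the forms $z^{s+2-a_i}\pi_i$ of degree $s+2$. Their base divisor is at most twice the divisor of $z$, because the $\pi_i$ have no common zero. So the pullback has degree at least $s\deg\Gamma$, and $\rho\ge s/3$.
\end{proof}

Let $\sigma=\prod_P(1-q^{-3\deg P})=(1-q^{-1})(1-q^{-2})(1-q^{-3})$. By \cite[Thm.~1.1]{Poo}, the proportion of smooth forms in $S_d$ tends to $\sigma$.

\begin{lemma}\label{sieve}
Uniformly for good $\alpha$, the proportion of smooth forms in $X_\varepsilon(\alpha)$ is $\sigma+O(q^{-n_0})+o(1)$.
\end{lemma}

\begin{proof}
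In the chart $z=1$ we have $f=A^2+xB^2+yC^2+xyE^2$, where $A,B,C,E$ are the $A_\mu$ in some order. The singular points in this chart are the common zeros of
\begin{equation}\label{sing}
f+xf_x+yf_y=A^2+xyE^2,\qquad f_x=B^2+yE^2,\qquad f_y=C^2+xE^2.
\end{equation}
Given $E$, each of these vanishes at $P$ for exactly one value of $A(P)$, $B(P)$ or $C(P)$, respectively. The other two charts are similar. By Lemma~\ref{cosets} the $A_\mu$ are independent. Each runs through a coset of $I_{s+1}$ or $I_{s+2}$, with the exception of $A_{xyz}$ for odd $d$, which plays the role of $E$ in every chart.

It follows from (a) that there is no singular point of degree less than $n_0$ with probability $\prod_{\deg P<n_0}(1-q^{-3\deg P})=\sigma+O(q^{-n_0})$. It also follows that there is a singular point of degree between $n_0$ and $d/10$ with probability at most $\sum_{e\ge n_0}2q^{-e}=O(q^{-n_0})$.

For the remaining points, we work in one chart and fix $E$. By Lemma~\ref{values}, each polynomial in \eqref{sing} vanishes at a given closed point of degree greater than $d/10$ with probability at most $\xi=q^{-\sqrt d/20}$. The same bound holds for vanishing on a given curve, or on the whole chart, since these contain such points. We choose $A$, $B$ and $C$ in turn. The first polynomial is non-zero except with probability $\xi$, and its zero locus then has at most $d$ components. The second vanishes on none of these except with probability $d\xi$, which leaves at most $d^2$ closed points. The third vanishes at one of those of degree greater than $d/10$ with probability at most $d^2\xi$. The total is $o(1)$.
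\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We count the pairs $(f,\alpha)$ with $\alpha\ne0$ and $f\in X_\varepsilon(\alpha)$ smooth. By Corollary~\ref{irregular} and Lemma~\ref{good}, those for which $\alpha$ is not good contribute $o(q^{N(d)})$. To the others we apply Lemmas~\ref{cosets}, \ref{regular}(iii) and~\ref{sieve}. Letting first $d$ and then $n_0$ tend to infinity, we find
\begin{equation}\label{limit}
q^{-N(d)}\sum_{f\text{ smooth}}\#\{\alpha\ne0:F_f\alpha=\varepsilon\alpha\}\ \longrightarrow\ \begin{cases}\sigma&\text{for even $d$},\\2\sigma&\text{for odd $d$}.\end{cases}
\end{equation}
Now take $\varepsilon=1$, divide by the proportion of smooth forms, add $1$ for $\alpha=0$, and apply Lemma~\ref{translate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{half}]
Let $\tau$ be the proportion in question. By \cite[Thm.~4.2]{CEZB}, the proportion of curves without a rational point of order $2$ is $o(1)$. So Theorem~\ref{main} gives $2\tau+4(1-\tau)\le3+o(1)$.
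\end{proof}

\section{Consequences for the Hasse-Witt matrix}\label{sec:hw}

Taking $\varepsilon=0$ in \eqref{limit} gives a companion to Theorem~\ref{main}.

\begin{corollary}
The average of $q^{a(f)}$ over the smooth forms of degree $d$ tends to $2$ for even $d$, and to $3$ for odd $d$.
\end{corollary}

\begin{remark}
Here the excess in odd degree comes from very few curves. By \cite[Thm.~16]{CST}, the smooth forms with $A_{xyz}=0$ have the largest possible $a$-number, namely $(d^2-1)/8=N(s)$. The proof of Lemma~\ref{sieve}, with $S_{s+1}$ in place of $I_{s+1}$, shows that they make up a proportion $(1+o(1))\,q^{-N(s)}$ of all smooth forms. So they contribute $1$ to the limit, and the other curves contribute $2$.
\end{remark}

For a general Newton polygon, \cite[Conj.~15]{CST} predicts that the Hasse-Witt matrix has rank at least $g-\rho$, where $\rho$ is the number of lattice points of the polygon that solve the congruences of \cite[Lem.~1]{CST}. It also predicts that equality holds only if the coefficients at all these points vanish. This second assertion is false as stated.

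\begin{example}
Let $f=x^4+y^3+xy+x+y+1$ over $\FF_2$. The only common zero of $f_x$ and $f_y$ is $(0,1)$, and the edge polynomials $x^4+x+1$, $y^3+y+1$ and $x^4+y^3$ have no singular zeros on the torus. So $f$ is non-degenerate with respect to the triangle with vertices $(0,0)$, $(4,0)$, $(0,3)$, and $g=3$. The congruences ask for both coordinates to be odd. Their only solution in the triangle is $(1,1)$, so $\rho=1$. On the differentials $h\,dx/f_y$, the Cartier operator sends $h=1,x,y$ to $1,\,1+y,\,1$. Its rank is $2=g-\rho$, although the coefficient of $xy$ is non-zero.
\end{example}

\section{Affine curves}\label{sec:affine}

To prove Theorem~\ref{affine} we apply the construction of Section~\ref{sec:fixed} to the reducible form $zf$ of degree $d+1$. We call $\tilde\alpha\in S_{D+1}^*$ a \emph{lift} of $\alpha\in S_D^*$ if $\alpha(h)=\tilde\alpha(zh)$ for all $h$. Its ideal $\tilde I$ then satisfies $(\tilde I:z)=I$, and in particular $\tilde I\subset I$.

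\begin{lemma}\label{lifts}
Let $f\in S_d$ be smooth, and suppose that $C_f$ has $\omega$ closed points on the line $z=0$, at least one of which has odd degree. If $k[x,y]/(f(x,y,1))$ has even class number, then some $\alpha\neq0$ with $F_f\alpha=\alpha$ has at least $2^{\omega-1}$ lifts with $F_{zf}\tilde\alpha=\tilde\alpha$.
\end{lemma}

\begin{proof}
Let $R$ be the divisor of $z$ on $C=C_f$, and let $j$ be the inclusion of its complement. The sections of $\Omega^1(R)$ are the $h(x,y,1)\,dx/f_y$ with $h\in S_{D+1}$. The Cartier operator acts on them as $h\mapsto\cC(zfh)$, and the regular differentials correspond to $zS_D$. By Serre duality, the natural map $H^1(C,\mathcal O(-R))\to H^1(C,\mathcal O)$ is thus $\tilde\alpha\mapsto\alpha$, and Frobenius acts on these two spaces as $F_{zf}$ and $F_f$. The Artin-Schreier sequence
\[ 0\longrightarrow j_!(\ZZ/2)\longrightarrow\mathcal O(-R)\longrightarrow\mathcal O(-R)\longrightarrow0 \]
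identifies the fixed space of $F_{zf}$ with the \'etale cohomology group $H^1(C,j_!(\ZZ/2))$.

If the class number is even, class field theory provides a connected \'etale double cover of $C$ in which all points of $R$ split. One of these points has odd degree, so the cover is not the constant field extension. Hence its class has a non-zero image $\alpha$ in $H^1(C,\mathcal O)$. The class restricts to zero on $R$, so it comes from $H^1(C,j_!(\ZZ/2))$. Its preimages form a coset of $H^0(R,\ZZ/2)/H^0(C,\ZZ/2)$, which has $2^{\omega-1}$ elements.
\end{proof}

\begin{lemma}\label{liftcount}
The number of pairs $(f,\tilde\alpha)\in S_d\times S_{D+1}^*$ such that $F_{zf}\tilde\alpha=\tilde\alpha$ and $\tilde\alpha$ lifts a regular element is $O(q^{N(d)})$.
\end{lemma}

\begin{proof}
Fix a lift $\tilde\alpha$ of a regular $\alpha$. The corresponding forms $f$, if there are any, make up a coset of the kernel of $f\mapsto F_{zf}\tilde\alpha$. We have
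\[ zf=\sum_{z\mid\mu}(\mu/z)(zA_\mu)^2+\sum_{z\nmid\mu}z\mu A_\mu^2. \]
By Lemma~\ref{cosets} in degree $d+1$, this kernel is given by $A_\mu\in I$ for $z\mid\mu$, and $A_\mu\in\tilde I$ for $z\nmid\mu$. Its codimension is therefore
\[ \sum_{z\mid\mu}\dim(S/I)_{e_\mu}+\sum_{z\nmid\mu}\dim(S/\tilde I)_{e_\mu+1}=N(D+1)-\delta, \]
where $\delta=\dim\tilde I_{s+1}$ for even $d$, and $\delta=c+2\dim\tilde I_s$ for odd $d$. We need to show that the sum of $q^{\delta-N(D+1)}$ over these $\tilde\alpha$ is bounded. For even $d$ this follows from Lemma~\ref{regular}(i) in degree $d+1$.

For odd $d$, fix $\alpha$ and choose its lift at random. Let $b\in I_s$ be non-zero. If $z\mid b$ then $b\notin\tilde I$, because $I_{s-1}=0$. Otherwise, the vanishing of $\tilde\alpha$ on $b\cdot k[x,y]_{s+1}$ imposes $s+2$ independent conditions on the lift. So $b\in\tilde I$ with probability at most $q^{-s-2}$. Counting pairs of elements of $I_s$, we see that the average of $q^\delta$ over the lifts is at most $q^c(1+q^{2c-s-2})$. This is at most $2q^{2c}$, since $c=s+1-u_s\le s+1$. We conclude by Lemma~\ref{regular}(i).
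\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
The binary form $f(x,y,0)$ is uniformly distributed as $f$ runs through $S_d$. For any fixed finite set of closed points $P$ of the line $z=0$, and for large $d$, the events $f(P)=0$ are independent and have probabilities $q^{-\deg P}$. The sum of these probabilities over all points of odd degree diverges. So for every fixed $\omega_0\geq1$, all but $o(q^{N(d)})$ forms vanish at $\omega_0$ or more such points.

Let $f$ be a smooth form with this property and with even class number, and let $\alpha$ be as in Lemma~\ref{lifts}. By Corollary~\ref{irregular}, there are $o(q^{N(d)})$ such forms for which $\alpha$ is irregular. By Lemma~\ref{liftcount}, there are $O(2^{-\omega_0}q^{N(d)})$ for which $\alpha$ is regular. Since the smooth forms have positive limiting proportion and $\omega_0$ is arbitrary, the theorem follows.
\end{proof}

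\begin{thebibliography}{CEZB}
\bibitem[AP]{AP} J.\,Achter, R.\,Pries, \emph{Monodromy of the $p$-rank strata of the moduli space of curves}, Int.\ Math.\ Res.\ Not.\ (2008)
\bibitem[BHS]{BHS} M.\,Bhargava, J.\,Hanke, A.\,Shankar, \emph{The mean number of $2$-torsion elements in the class groups of $n$-monogenized cubic fields}, arXiv:2010.15744
\bibitem[BE]{BE} D.\,Buchsbaum, D.\,Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer.\ J.\ Math.\ \textbf{99}(3), pp.\ 447-485 (1977)
\bibitem[CEZB]{CEZB} B.\,Cais, J.\,Ellenberg, D.\,Zureick-Brown, \emph{Random Dieudonn\'e modules, random $p$-divisible groups, and random curves over finite fields}, J.\ Inst.\ Math.\ Jussieu \textbf{12}(3), pp.\ 651-676 (2013)
\bibitem[CST]{CST} W.\,Castryck, M.\,Streng, D.\,Testa, \emph{Curves in characteristic $2$ with non-trivial $2$-torsion}, arXiv:1402.3241
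\bibitem[CV]{CV} A.\,Conca, G.\,Valla, \emph{Hilbert function of powers of ideals of low codimension}, Math.\ Z.\ \textbf{230}, pp.\ 753-784 (1999)
\bibitem[Die]{Die} S.\,Diesel, \emph{Irreducibility and dimension theorems for families of height $3$ Gorenstein algebras}, Pacific J.\ Math.\ \textbf{172}(2), pp.\ 365-397 (1996)
\bibitem[EVW]{EVW} J.\,Ellenberg, A.\,Venkatesh, C.\,Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields}, Ann.\ Math.\ \textbf{183}, pp.\ 729-786 (2016)
\bibitem[GTW]{GTW} D.\,Garton, J.\,Thunder, C.\,Weir, \emph{The distribution of $a$-numbers of hyperelliptic curves in characteristic three}, preprint (2024)
\bibitem[Kle]{Kle} J.\,Kleppe, \emph{The smoothness and the dimension of $\mathrm{PGor}(H)$ and of other strata of the punctual Hilbert scheme}, J.\ Algebra \textbf{200}, pp.\ 606-628 (1998)
\bibitem[LL]{LL} A.\,Landesman, I.\,Levy, \emph{The Cohen-Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, preprint (2024)
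\bibitem[Poo]{Poo} B.\,Poonen, \emph{Bertini theorems over finite fields}, Ann.\ Math.\ \textbf{160}, pp.\ 1099-1127 (2004)
\bibitem[Ser]{Ser} J.-P.\,Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico, pp.\ 24-53 (1958)
\bibitem[Sia]{Siad} A.\,Siad, \emph{Monogenicity and $2$-torsion in the class group of number fields of odd degree}, arXiv:2011.08834
\bibitem[Sta]{Sta} R.\,Stanley, \emph{Hilbert functions of graded algebras}, Adv.\ Math.\ \textbf{28}, pp.\ 57-83 (1978)
\bibitem[SV]{SV} K.-O.\,St\"ohr, J.\,F.\,Voloch, \emph{A formula for the Cartier operator on plane algebraic curves}, J.\ Reine Angew.\ Math.\ \textbf{377}, pp.\ 49-64 (1987)
\end{thebibliography}

\end{document}
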